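\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\even}{\mathsf e}
\newcommand{\odd}{\mathsf o}
\newcommand{\out}{\partial_{\mathrm{out}}}
\newcommand{\emin}{\underline e}
\DeclareMathOperator{\Fill}{fill}

\title{Pirogov--Sinai Theory on Arbitrary Graphs\\ and the Gibbs Phase Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
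We construct Pirogov--Sinai theory for general finite-spin, finite-range models on every bounded-degree graph on which percolation has a uniformly supercritical phase. Nothing is assumed about cycle bases, ends or volume growth. On a quasi-transitive graph, we show that the Gibbs phase rule holds at low temperature if and only if the graph is amenable and has superlinear growth. In that case we also determine all periodic Gibbs measures. On graphs with no symmetry, we show that degenerate ground states can be brought into coexistence by exponentially small fields. As a consequence, the hard-core model on a bounded-degree bipartite graph has two uniformly distinct phases for some bounded activities exactly when the uniform percolation threshold is less than one.
\end{abstract}

\section{Introduction}

The Gibbs phase rule predicts that $k$ phases coexist on a set of parameters of codimension $k-1$. For spin systems on $\Z^d$ at low temperature this is a theorem of Pirogov and Sinai~\cite{PS}, and Zahradn\'ik~\cite{Z} proved that their list of periodic phases is complete. Both proofs use a topological property of the lattice: the surface of a droplet is connected.

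Cannon, Helmuth and Perkins~\cite{CHP} showed that a bounded cycle basis can take the place of this topology. They treated the hard-core model on one-ended graphs, and found its phase diagram under the further hypothesis of polynomial growth. Their work raises the question of which graphs, and which models, the theory really applies to. We show that it applies to all finite-spin, finite-range models satisfying the Peierls condition, and that the only geometric input needed is that percolation is non-trivial.

\subsection{Spin Systems: Background and Main Results}
\label{sec:main}

Throughout, $G$ is an infinite connected graph with vertex set $V$ and maximum degree $\Delta$. We write $N_k(v)$ for the ball of radius $k$ about $v$, and $\partial W$ for the edge boundary of a finite set $W$. The graph is \emph{amenable} if $\iota=\inf_{W\ne\emptyset}|\partial W|/|W|$ is zero. It has \emph{superlinear growth} if $|N_k(v)|/k$ is unbounded. The \emph{uniform percolation threshold} $p_c^*(G)$ is the infimum of those $p$ for which bond percolation satisfies $\inf_v\mathbb P_p(v\leftrightarrow\infty)>0$.

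Each vertex carries a spin from a set of size at most $s$. Fix a range $R\ge1$. An \emph{interaction} is a family $U=(U_v)_{v\in V}$ of real functions of the configuration, where $U_v$ depends only on the spins in $N_R(v)$ and $\|U\|=\sup_{v,\omega}|U_v(\omega)|<\infty$. Gibbs measures are defined by the DLR equations for the Hamiltonian $H=\sum_vU_v$. The inverse temperature is absorbed into $U$.

Fix \emph{reference configurations} $\sigma^1,\dots,\sigma^r$, with $r\ge2$, any two of which differ somewhere on every ball of radius $R-1$. A vertex $v$ is \emph{$q$-correct} in $\omega$ if $\omega=\sigma^q$ on $N_R(v)$, and we then call $q$ its \emph{label}. Let $D(\omega)$ be the set of \emph{incorrect} vertices, those with no label. Put $e_q(v)=U_v(\sigma^q)$ and $\emin(v)=\min_qe_q(v)$. The \emph{Peierls condition} $P(\tau)$ requires that
\begin{equation}\label{eq:peierls}
\sum_{v\in D(\omega)}\bigl(U_v(\omega)-\emin(v)\bigr)\ge\tau|D(\omega)|
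\end{equation}
whenever $\omega$ differs from some $\sigma^q$ at finitely many vertices. If $e_1=\dots=e_r$, this is the familiar condition $H(\omega)-H(\sigma^q)\ge\tau|D(\omega)|$. We set
\[
\eta=e^{-\tau/(20\Delta)}.
\]

Let $T_q$ be the event that every finite set lies in a finite set all of whose outside neighbors are $q$-correct. We say that \emph{phase $q$ exists} if there is exactly one Gibbs measure $\mu^q$ with $\mu^q(T_q)=1$, and every vertex is $q$-correct with $\mu^q$-probability at least $1-\eta$. Such a measure is extremal, and it inherits the common symmetries of $U$ and $\sigma^q$.

We begin with symmetric graphs. Let $\Gamma$ be a \emph{quasi-transitive} group of automorphisms of $G$, meaning one with finitely many orbits, and assume it preserves the spin sets and each $\sigma^q$. A measure is \emph{periodic} if it is invariant under a quasi-transitive subgroup of $\Gamma$. Let $\cI$ be the finite-dimensional space of $\Gamma$-invariant interactions for which each $e_q(v)$ is a constant $e_q=e_q(U)$. Every invariant Hamiltonian can be written in this way after increasing $R$ (Remark~\ref{rem:normal}). A finite set is \emph{full} if its complement has no finite component. The \emph{pressure} is the limit of $|\Lambda|^{-1}\log Z_\Lambda$ along full sets with $|\partial\Lambda|/|\Lambda|\to0$, where $Z_\Lambda$ is the partition function with any boundary condition.

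\begin{theorem}\label{thm:main}
Let $G$ be quasi-transitive and amenable, with superlinear growth. For every sufficiently large $\tau$ there are $C^1$ functions $\psi_1,\dots,\psi_r$ on $\cI$ satisfying
\begin{equation}\label{eq:psi}
|\psi_q+e_q|\le\eta,\qquad|\partial_{U'}(\psi_q+e_q)|\le4\eta\|U'\|\quad(U'\in\cI),
\end{equation}
with the following property. Suppose $U\in\cI$ satisfies $P(\tau)$, and let $Q$ be the set of labels maximizing $\psi_q(U)$. Then
\begin{enumerate}[nosep]
\item the pressure exists and equals $\max_q\psi_q(U)$;
\item phase $q$ exists for every $q\in Q$;
\item every periodic Gibbs measure is a convex combination of the $\mu^q$, $q\in Q$.
\end{enumerate}
\end{theorem}

\begin{cor}[Gibbs phase rule]\label{cor:rule}
In the setting of Theorem~\ref{thm:main}, let $U^0,\dots,U^{r-1}\in\cI$. Suppose that $U^0$ satisfies $P(\rho)$ for some $\rho>0$ and has $e_1=\dots=e_r$, and that the matrix $\bigl(e_m(U^i)-e_r(U^i)\bigr)_{1\le m,i<r}$ is invertible. Then there is an $\epsilon>0$ such that the following holds for all large $\beta$.

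The cube $(-\epsilon,\epsilon)^{r-1}$ is partitioned into non-empty $C^1$ manifolds $\mathcal M_Q$ of codimension $|Q|-1$, one for each non-empty $Q\subset\{1,\dots,r\}$. For $h\in\mathcal M_Q$, the periodic Gibbs measures of $\beta(U^0+\sum_ih_iU^i)$ are exactly the convex combinations of the $\mu^q$, $q\in Q$.
\end{cor}

Neither hypothesis on the geometry of $G$ can be dropped. If $G$ has linear growth, then it has infinitely many disjoint separating annuli of bounded size, and the usual one-dimensional argument~\cite[Theorem~8.39]{Georgii} gives a unique Gibbs measure for every interaction. If $G$ is non-amenable, the next theorem shows that all $r$ phases coexist for an open set of $h$. It needs no symmetry.

\begin{theorem}\label{thm:nonamenable}
Suppose $\iota>0$ and $\tau\ge\tau_\star(\Delta,\iota,s,r)$. If $U$ satisfies $P(\tau)$ and $|e_m(v)-e_{m'}(v)|\le\iota\tau/(20\Delta^3)$ for all $v,m,m'$, then all $r$ phases exist.
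\end{theorem}

On a general graph, ground states of equal energy need not give coexisting phases, because their thermal fluctuations differ from place to place. Our last general result says that this is the only obstruction, and that it can always be compensated.

\begin{theorem}\label{thm:tuning}
Suppose $p_c^*(G)<1$ and $\tau\ge\tau_\star(G,s,r)$. Let $U$ satisfy $P(2\tau)$ and $e_1(v)=\dots=e_r(v)$ for all $v$. Let $A^1,\dots,A^{r-1}$ be interactions with $\|A^i\|\le1$ and $A^i_v(\sigma^m)=1_{i=m}$. Then there are fields $h_i\colon V\to[-2\eta,2\eta]$ such that all $r$ phases exist for the interaction $U_v+\sum_ih_i(v)A^i_v$.
\end{theorem}

One may always take $A^i_v$ to be the indicator that $v$ is $i$-correct.

\subsection{Results for the Hard-Core Model}

Let $G$ be bipartite, with classes called even and odd. In the hard-core model with activities $(\lambda_v)$, an independent set $I$ has weight $\prod_{v\in I}\lambda_v$. One aim of~\cite{CHP} was to find structural conditions on $G$ under which the even and odd phases differ. If the activities may depend on the vertex, there is an exact answer.

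\begin{theorem}\label{thm:hc-any}
For an infinite connected bipartite graph of bounded degree, the following are equivalent.
\begin{enumerate}[nosep]
\item $p_c^*(G)<1$.
\item For some bounded activities, there are hard-core Gibbs measures $\mu,\mu'$ with $\inf_v|\mu(v\in I)-\mu'(v\in I)|>0$.
\end{enumerate}
When these hold, there is a $c>0$ such that for every large $\lambda$ one can take $\lambda_v=(1+O(\lambda^{-c}))\lambda^{\deg v}$, uniformly in $v$.
\end{theorem}

With one activity for each class, we obtain the whole phase diagram outside a bounded square.

\begin{theorem}\label{thm:hc-diagram}
Let $G$ be bipartite, quasi-transitive and amenable, with superlinear growth. Suppose all even vertices have degree $\Delta_\even$ and all odd vertices have degree $\Delta_\odd$. There are $\lambda_\star<\infty$ and a strictly increasing $C^1$ function $\lambda_c$, defined on a half-line, with $\lambda_c(x)=(1+o(1))x^{\Delta_\odd/\Delta_\even}$ as $x\to\infty$, such that the following hold when $\max\{\lambda_\even,\lambda_\odd\}\ge\lambda_\star$.
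\begin{enumerate}[nosep]
\item If $\lambda_\odd=\lambda_c(\lambda_\even)$, the periodic Gibbs measures are the mixtures of two distinct extremal ones. Otherwise the Gibbs measure is unique.
\item If some automorphism exchanges the two classes, coexistence occurs if and only if $\lambda_\even=\lambda_\odd$.
\end{enumerate}
\end{theorem}

The corresponding result of~\cite[Theorem~1.3]{CHP} assumes a bounded cycle basis, one end, polynomial growth and transitivity on each class. It also requires $\lambda_\odd$ to be within a factor of two of $\lambda_\even^{\Delta_\odd/\Delta_\even}$.

\subsection{Illustrative Examples}

\begin{example}
The Blume--Capel model has spins in $\{-1,0,1\}$ and Hamiltonian
\[
\beta\Bigl(\sum_{u\sim v}(\omega_u-\omega_v)^2-h_1\sum_v\omega_v-h_2\sum_v\omega_v^2\Bigr).
\]
With $R=1$ and the three constant reference configurations, Corollary~\ref{cor:rule} applies on every Cayley graph of a finitely generated amenable group that is not virtually cyclic. Near $h=0$, the low-temperature phase diagram consists of three coexistence lines meeting at a triple point. This covers the lamplighter and Grigorchuk groups. They are not finitely presented, so their Cayley graphs have no bounded cycle basis, and they grow faster than any polynomial.
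\end{example}

\begin{example}
Attach two leaves to each vertex of $\Z^d$, $d\ge2$. For large constant activity the hard-core model on this graph has a unique Gibbs measure~\cite{BHW}; see also~\cite[Example~6]{CHP}. The same is true on the graph of a Penrose rhombus tiling~\cite{MSS}. Each of these graphs is roughly isometric to a lattice of dimension at least two, so $p_c^*<1$. By Theorem~\ref{thm:hc-any}, both have coexisting phases for suitable activities close to $\lambda^{\deg v}$.
\end{example}

\begin{example}
The fields in Theorem~\ref{thm:tuning} must be chosen with care. On $\Z^2$, arbitrarily weak independent disorder in the activities destroys coexistence in the hard-core model~\cite{ACHP}.
\end{example}

\subsection{Context and Related Work}

The closest earlier work is~\cite{CHP}, where it is suggested that the cycle basis method should extend to other models. That method descends from work of Babson and Benjamini~\cite{BB} and Tim\'ar~\cite{Timar} on the connectivity of minimal cutsets. Tim\'ar showed that this connectivity fails for the lamplighter group, so there the surface of a droplet cannot be treated as a connected object.

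Our geometric input comes from percolation. Duminil-Copin, Goswami, Raoufi, Severo and Yadin~\cite{DCGRSY} proved that $p_c<1$ on quasi-transitive graphs of superlinear growth. Easo, Severo and Tassion~\cite{EST} proved that $p_c^*<1$ is equivalent to an exponential bound on the number of minimal cutsets. Their bound is enough for a Peierls argument in models with a spin-flip symmetry. Our task is to do without such a symmetry.

On the analytic side we follow Zahradn\'ik~\cite{Z}. Truncated weights, and the use of an auxiliary gas of large contours to control unstable phases, are his ideas; see also~\cite{BI} and~\cite[Chapter~7]{FV}. Locating the coexistence point by a fixed point argument goes back to~\cite{PS}. For the Ising model, Jonasson and Steif~\cite{JS} discovered that coexistence in a non-zero field is tied to non-amenability. Theorems~\ref{thm:main} and~\ref{thm:nonamenable} extend that dichotomy to general low-temperature models.

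Van den Berg and Steif~\cite{vdBS} conjectured that the hard-core model on $\Z^d$ has a unique Gibbs measure whenever $\lambda_\even\ne\lambda_\odd$, and H\"aggstr\"om~\cite{Hag} proved this for $d=2$. Theorem~\ref{thm:hc-diagram} gives the statement outside a bounded square, on all amenable bipartite transitive graphs of superlinear growth. In a different direction, Hadas and Peled~\cite{HP} prove long-range order at small activities on regular bipartite graphs with good expansion.

Our results have limits. They are perturbative, and we do not optimize constants. For general models we classify only the periodic Gibbs measures. We do not address the algorithmic questions raised in~\cite{CHP}.

\subsection{Proof Ideas and Outline of Paper}

The classical theory uses one family of contours for two purposes: to represent the partition function exactly, and to estimate the weights in that representation. Connected surfaces make this possible, because they leave the configuration inside a contour unconstrained. We separate the two purposes.

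For the exact representation, a contour is a \emph{solid}: a finite connected set without holes. Two solids that interfere with each other need not have nearby surfaces, but one of them must \emph{contain} a point of the surface of the other. The cutset bound of~\cite{EST} counts exactly the solids containing a given point, so the cluster expansion converges.

The configuration inside a solid is subject to a connectivity constraint. We only need an upper bound on its weight, and for this we use a second decomposition, into a \emph{skeleton} of incorrect vertices and smaller solids. A skeleton may be very disconnected. Its entropy is controlled by a Kraft inequality that uses no connectivity at all.

The induction that joins these two steps needs no isoperimetric inequality. We carry through it an exponential moment of the number of vertices not surrounded by a stable phase, and this gives the classification of Gibbs measures.

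Section~\ref{sec:prelim} contains preliminaries. The two decompositions are in Section~\ref{sec:comb}, the induction is in Section~\ref{sec:conv}, and the theorems are deduced in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Notation and Terminology}

For a function $\phi$ on $V$ and a finite set $W$, write $\phi(W)=\sum_{v\in W}\phi(v)$. Similarly $U_W=\sum_{v\in W}U_v$. Let $\out W$ be the set of vertices outside $W$ with a neighbor in $W$. Put
\[
W^{(j)}=\{v:d(v,V\setminus W)>j\},\qquad W^\circ=W^{(1)}.
\]
Since $\Delta\ge2$,
\begin{equation}\label{eq:layers}
|W\setminus W^\circ|\le|\partial W|,\qquad|\partial W^\circ|\le\Delta|\partial W|,\qquad|W\setminus W^{(j)}|\le\Delta^j|\partial W|.
\end{equation}
Two sets are \emph{separated} if their distance is at least two.

\subsection{Solids and Cutsets}

For a finite set $A$, let $\Fill A$ be the union of $A$ and the finite components of its complement. This is a finite full set, and $\partial\Fill A\subset\partial A$. A \emph{solid} is a non-empty connected full set.

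\begin{lemma}\label{lem:fill}
\begin{enumerate}[nosep]
\item If $W$ is full, then so is $W^{(j)}$, and $\Fill A\subset W$ for all $A\subset W$.
\item If $A$ is finite, connected and non-empty, then $\Fill A$ is a solid. Every vertex of $\Fill A$ with a neighbor outside $\Fill A$ lies in $A$.
\item If $A,A'$ are finite, connected and separated, then their fills are separated or one contains the other.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex outside $W^{(j)}$ is joined to $V\setminus W$ by a geodesic avoiding $W^{(j)}$. A vertex outside $W$ is joined to infinity by a path avoiding $W$. This proves 1. For 2, each finite component of $V\setminus A$ has neighbors in $A$ and has no other outside neighbors.

For 3, the set $A'$ lies in one component of $V\setminus A$. If that component is finite, then $\Fill A'\subset\Fill A$ by 1. The same holds with the roles exchanged. In the remaining case $\Fill A$ is connected and misses $A'$, so it lies in the component of $V\setminus A'$ containing $A$, which is infinite. Hence the two fills are disjoint. By 2, an edge between them would join $A$ to $A'$.
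\end{proof}

The following is in force from now on.

\begin{assumption}\label{as:kappa}
There is a $\kappa\ge1$ such that, for all $v$ and $n$, at most $\kappa^n$ solids $B\ni v$ have $|\partial B|=n$.
\end{assumption}

\begin{lemma}\label{lem:kappa}
Assumption~\ref{as:kappa} holds if $p_c^*(G)<1$, and in particular if $G$ is quasi-transitive with superlinear growth. If $\iota>0$, it holds with $\kappa$ depending only on $\Delta$ and $\iota$.
\end{lemma}
\begin{proof}
Easo, Severo and Tassion~\cite[Theorem~1]{EST} prove the following. If $p_c^*(G)<1$, there is a $\kappa$ such that, for all $v$ and $n$, at most $\kappa^n$ minimal edge cutsets of size $n$ separate $v$ from infinity. For a solid $B\ni v$, the set $\partial B$ is such a cutset. It is minimal because $B$ is connected and all components of $V\setminus B$ are infinite. Together with $v$, it determines $B$.

A quasi-transitive graph of superlinear growth has $p_c<1$ by~\cite{DCGRSY}, and $p_c^*=p_c$ since there are finitely many orbits. Finally, if $\iota>0$ then $|B|\le|\partial B|/\iota$, and at most $(e\Delta)^k$ connected sets of size $k$ contain $v$.
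\end{proof}

The next bound has the form of Kraft's inequality for prefix codes.

\begin{lemma}\label{lem:kraft}
For every finite $W$,
\[
\sum_{\mathcal K}2^{-|W\setminus\bigcup\mathcal K|}\prod_{K\in\mathcal K}(3\kappa)^{-|\partial K|}\le1,
\]
where $\mathcal K$ ranges over families of disjoint solids contained in $W$.
\end{lemma}
\begin{proof}
Use induction on $|W|$; the empty set gives $1$. Fix $v\in W$. Families not covering $v$ contribute at most $1/2$, by the bound for $W\setminus\{v\}$. Families containing a given $K\ni v$ contribute at most $(3\kappa)^{-|\partial K|}$, by the bound for $W\setminus K$. The sum of these last quantities is at most $\sum_{n\ge1}3^{-n}=1/2$.
\end{proof}

\subsection{Invariant Functions}

\begin{lemma}\label{lem:mean}
Let $\Gamma$ be quasi-transitive. There are a probability vector $\pi$ on the orbits and a constant $C_\Gamma$ such that every invariant $\phi\colon V\to\R$ and every finite $W$ satisfy
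\[
\bigl|\phi(W)-\pi(\phi)|W|\bigr|\le C_\Gamma\|\phi\|_\infty|\partial W|.
\]
\end{lemma}
\begin{proof}
Let $(\mathsf L\phi)(v)=\sum_{u\sim v}(\phi(u)-\phi(v))$. On invariant functions, $\mathsf L$ is the generator of an irreducible Markov chain on the finite set of orbits. Let $\pi$ be its stationary law. Zero is a simple root of the characteristic polynomial $P$ of this generator. Put $p(x)=P(x)/(xP'(0))$, so that $p(0)=1$.

For invariant $\phi$ we have $\mathsf Lp(\mathsf L)\phi=0$, so $p(\mathsf L)\phi$ is constant. Applying $\pi$ shows that the constant is $\pi(\phi)$. Writing $p(x)=1-xp_1(x)$ gives $\phi-\pi(\phi)=\mathsf L\phi_1$ with $\phi_1=p_1(\mathsf L)\phi$. Now $\|\phi_1\|_\infty\le C\|\phi\|_\infty$, and $|(\mathsf L\phi_1)(W)|\le2\|\phi_1\|_\infty|\partial W|$.
\end{proof}

\begin{remark}\label{rem:normal}
Given an invariant interaction $U$, apply $p(\mathsf L)$ to the function $v\mapsto U_v(\omega)$. The result is an invariant interaction of larger range in which each $e_q(v)$ is constant. It has the same energy differences as $U$, because $\mathsf L\phi$ sums to zero for finitely supported $\phi$. Increasing the range multiplies $|D(\omega)|$ by a bounded factor at most, so the condition $H(\omega)-H(\sigma^q)\ge\rho|D(\omega)|$ survives with a smaller $\rho>0$.
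\end{remark}

\subsection{Boundary Conditions}

Adjacent correct vertices have the same label, since their $R$-balls share a ball of radius $R-1$. For finite $W$, let $\Omega^q(W)$ be the set of configurations in which every vertex outside $W$ is $q$-correct. Equivalently, $\omega=\sigma^q$ outside $W^{(R)}$. Put
\[
Z^q(W)=\sum_{\omega\in\Omega^q(W)}e^{-U_W(\omega)},
\]
and let $\mu^q_W$ be the corresponding probability measure. It is the Gibbs distribution in $W^{(R)}$ with boundary condition $\sigma^q$.

\begin{lemma}\label{lem:cut}
Suppose all vertices of $\out W$ are $m$-correct in $\omega$. Let $\omega_W$ equal $\omega$ on $W$ and $\sigma^m$ elsewhere. Let $\omega^W$ equal $\sigma^m$ on $W$ and $\omega$ elsewhere.
\begin{enumerate}[nosep]
\item If $v\in W$, then $\omega_W=\omega$ and $\omega^W=\sigma^m$ on $N_R(v)$.
\item If $v\notin W$, then $\omega_W=\sigma^m$ and $\omega^W=\omega$ on $N_R(v)$. In particular $\omega_W\in\Omega^m(W)$.
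\end{enumerate}
\end{lemma}
\begin{proof}
We have $\omega=\sigma^m$ within distance $R$ of $\out W$. If $v$ and $u$ lie on opposite sides of $\partial W$ and $d(u,v)\le R$, then a geodesic between them meets $\out W$. Hence $\omega_u=\sigma^m_u$. Both claims follow.
\end{proof}

\section{Pirogov--Sinai Theory: Combinatorial Steps}\label{sec:comb}

\subsection{Contours and Compatibility}

Our contours are the solids. Two solids $B,B'$ are \emph{compatible} if they are separated, or $B'\subset B^\circ$, or $B\subset(B')^\circ$. No solid is compatible with itself.

\begin{lemma}\label{lem:incompat}
If $B'$ is incompatible with $B$, then $B'$ contains an endpoint of an edge of $\partial B$.
\end{lemma}
\begin{proof}
Suppose it contains no such endpoint. Being connected, $B'$ lies inside $B$ or outside $B$. In the first case $B'\subset B^\circ$, and in the second the two sets are separated.
\end{proof}

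Given non-negative weights $u$ on solids and any finite $W$, let $\Xi(W;u)$ be the sum of $\prod u(B)$ over families of pairwise compatible solids contained in $W$. The maximal members of such a family are separated, and every other member lies in $B^\circ$ for exactly one maximal $B$. Therefore
\begin{equation}\label{eq:external}
\Xi(W;u)=\sum_{\cL\text{ in }W}\ \prod_{B\in\cL}u(B)\,\Xi(B^\circ;u).
\end{equation}
Here and below, $\cL$ ranges over families of pairwise separated solids.

\subsection{External Contour Representation and Polymer Representation}

Let $W$ be full and $\omega\in\Omega^q(W)$. Take the components of the set of vertices that are not $q$-correct, and fill each of them. The maximal sets obtained are the \emph{external contours} of $\omega$. By Lemma~\ref{lem:fill} they are separated solids contained in $W$. Every vertex outside them is $q$-correct.

For a solid $B$, let $\Omega^q_\bullet(B)$ be the set of $\omega\in\Omega^q(B)$ having $B$ as an external contour. For such $\omega$, each vertex of $B\setminus B^\circ$ fails to be $q$-correct and has a $q$-correct neighbor. Hence
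\begin{equation}\label{eq:rim}
B\setminus B^\circ\subset D(\omega)\qquad\text{for }\omega\in\Omega^q_\bullet(B).
\end{equation}
Define
\begin{equation}\label{eq:weight}
z^q(B)=\sum_{\omega\in\Omega^q_\bullet(B)}e^{e_q(B)-U_B(\omega)},\qquad w^q(B)=\frac{z^q(B)}{e^{e_q(B^\circ)}Z^q(B^\circ)}.
\end{equation}

\begin{prop}\label{prop:polymer}
Let $W$ be full. The map $\omega\mapsto(\omega_B)_{B\in\cL}$ is a bijection from the configurations in $\Omega^q(W)$ with external contours $\cL$ onto $\prod_{B\in\cL}\Omega^q_\bullet(B)$. Moreover
\[
e^{e_q(W)}Z^q(W)=\sum_{\cL\text{ in }W}\prod_{B\in\cL}z^q(B)=\Xi(W;w^q).
\]
In particular $z^q(B)=w^q(B)\,\Xi(B^\circ;w^q)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cut}, $\omega_B$ has the same labels and energies as $\omega$ on $B$, so $\omega_B\in\Omega^q_\bullet(B)$. Conversely, take one element of $\Omega^q_\bullet(B)$ for each $B\in\cL$. It differs from $\sigma^q$ only on $B^{(R)}$, and $N_R(v)$ misses $B^{(R)}$ for $v\notin B$. So these configurations can be superimposed without changing the labels or energies on any $B$, and all other vertices are $q$-correct. Since the solids are separated, the external contours of the result are exactly $\cL$.

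This gives the bijection and the first equality. The second follows from~\eqref{eq:external} by induction on $|W|$, because each $B^\circ$ is full.
\end{proof}

\subsection{Skeletons}

Let $W$ be full, let $j\ge1$, and let $\omega\in\Omega^q(W)$. Take the components of the set of \emph{correct} vertices in $W^{(j)}$, and fill each of them. Let $K_1,\dots,K_n$ be the maximal sets obtained. Let $m_i$ be the label of the component whose fill is $K_i$.

By Lemma~\ref{lem:fill}, the $K_i$ are separated solids contained in $W^{(j)}$, and all vertices of $K_i\setminus K_i^\circ$ are $m_i$-correct. So Lemma~\ref{lem:cut} applies to $K_i^\circ$ and gives $\omega_i=\omega_{K_i^\circ}\in\Omega^{m_i}(K_i^\circ)$. The \emph{skeleton} and its thickening are
\[
E=W\setminus\bigcup_iK_i,\qquad E^+=W\setminus\bigcup_iK_i^\circ.
\]
Let $\ell_j(\omega)$ be the number of correct vertices in $W\setminus W^{(j)}$.

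\begin{lemma}\label{lem:skeleton}
\begin{enumerate}[nosep]
\item $|\partial W|+\sum_i|\partial K_i|\le\Delta|E|$ and $|E^+|\le(1+\Delta)|E|$.
\item $\omega$ is determined by the triples $(K_i,m_i,\omega_i)$ and the spins on $E$.
\item If $P(\tau)$ holds, then
\[
U_W(\omega)\ge\emin(E^+)+\tau\bigl(|E|-\ell_j(\omega)\bigr)+\sum_iU_{K_i^\circ}(\omega_i).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The $K_i$ are separated and lie in $W^\circ$. So the edge sets $\partial W$ and $\partial K_i$ are disjoint, and each of their edges has an endpoint in $E$. This and~\eqref{eq:layers} prove 1. For 2, the spins on $K_i\setminus K_i^\circ$ are those of $\sigma^{m_i}$, and the spins outside $W$ are those of $\sigma^q$.

For 3, let $\gamma$ be obtained from $\omega$ by substituting $\sigma^{m_i}$ on each $K_i^\circ$. By Lemma~\ref{lem:cut}, this makes every vertex of every $K_i^\circ$ correct, and changes no other label or energy. Thus $D(\gamma)=D(\omega)\cap E$. Every correct vertex of $W^{(j)}$ lies in some $K_i$, so $|D(\gamma)|\ge|E|-\ell_j(\omega)$.

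Now apply~\eqref{eq:peierls} to $\gamma$. On the remaining vertices of $E^+$, which are correct, use $U_v\ge\emin(v)$. On $K_i^\circ$ the energies of $\omega$ and $\omega_i$ agree.
\end{proof}

\section{Pirogov--Sinai Theory: Convergence}\label{sec:conv}

From now on we put
\[
b=\frac{\tau}{10\Delta},\qquad L=\frac{b}{\Delta^2},
\]
so that $\eta=e^{-b/2}$. We assume that $\tau$ is large in terms of $\Delta,\kappa,s,r$. In particular $b\ge\Delta^2$, $L+1\le b$, $(1+\Delta)\eta\le1$ and $8r\eta<1$.

\subsection{Cluster Expansion Preliminaries}

A \emph{cluster} is a tuple $X=(B_1,\dots,B_n)$ of solids whose incompatibility graph is connected. We write $|X|=n$ and $\bar X=\bigcup_iB_i$. Incompatible solids are not separated, so $\bar X$ is connected. Let $u(X)=\varphi(X)\prod_iu(B_i)$, where $\varphi$ is the Ursell function.

We use the theorem of Koteck\'y and Preiss~\cite{KP} in the following form. Suppose $\alpha_1,\alpha_2$ are non-negative functions on polymers such that, for every polymer $B$,
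\[
\sum_{B'\nsim B}u(B')e^{\alpha_1(B')+\alpha_2(B')}\le\alpha_1(B).
\]
Then $\log\Xi(W;u)=\sum_{\bar X\subset W}u(X)$. Moreover, the sum of $|u(X)|\prod_ie^{\alpha_2(B_i)}$ over clusters containing a polymer incompatible with $B$ is at most $\alpha_1(B)$.

\begin{lemma}\label{lem:cluster}
Suppose $0\le u(B)\le e^{-b|\partial B|}$ for all solids. Then for every $v$,
\begin{equation}\label{eq:kp}
\sum_{B\ni v}u(B)\le\eta,\qquad\sum_{X:\,v\in\bar X}|u(X)|e^{|X|}\le\eta.
\end{equation}
The function $g(v;u)=\sum_{X:\,v\in\bar X}u(X)/|\bar X|$ satisfies $|g(v;u)|\le\eta$. For every finite $W$,
\begin{equation}\label{eq:bulk}
|\log\Xi(W;u)-g(W;u)|\le\eta|\partial W|,\qquad\log\Xi(W^\circ;u)\ge g(W;u)-|\partial W|.
\end{equation}
If $a>0$ and $u$ vanishes on solids with $|B|\le1/a$, then $|g(v;u)|\le\eta a$.
\end{lemma}
\begin{proof}
For large $b$, Assumption~\ref{as:kappa} gives
\[
\sum_{B\ni v}u(B)e^{|\partial B|+1}\le e\sum_{n\ge1}(\kappa e^{1-b})^n\le\eta.
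\]
Take $\alpha_1(B)=|\partial B|$ and $\alpha_2=1$. By Lemma~\ref{lem:incompat}, the sum in the Koteck\'y--Preiss condition is at most $2\eta|\partial B|\le|\partial B|$. Now add one polymer of weight zero, incompatible with itself and with the solids containing $v$, and give it $\alpha_1=\eta$. The condition still holds, and the conclusion for this polymer is the second bound in~\eqref{eq:kp}. Both bounds on $g(v;u)$ follow.

We have $g(W;u)=\sum_Xu(X)|\bar X\cap W|/|\bar X|$. This differs from $\log\Xi(W;u)$ only through clusters meeting both $W$ and its complement. Since $\bar X$ is connected, such a cluster contains a vertex of $W\setminus W^\circ$. This gives the first part of~\eqref{eq:bulk}. The second part follows by applying the first to $W^\circ$ and using~\eqref{eq:layers}.
\end{proof}

\subsection{Truncated Weights}

Let $\chi(x)=x$ for $0\le x\le1$ and $\chi(x)=2-1/x$ for $x\ge1$. This function is $C^1$, and $0\le x\chi'(x)\le\chi(x)\le\min\{x,2\}$. For any interaction, define
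\[
\widehat w^q(B)=e^{-2b|\partial B|}\chi\bigl(e^{2b|\partial B|}w^q(B)\bigr).
\]
Then $\widehat w^q(B)\le\min\{w^q(B),e^{-b|\partial B|}\}$. Also $\widehat w^q(B)=w^q(B)$ whenever $w^q(B)\le e^{-2b|\partial B|}$. The \emph{local free energy} of the label $q$ is
\[
f_q(v)=-e_q(v)+g_q(v),\qquad g_q(v)=g(v;\widehat w^q).
\]

\begin{lemma}\label{lem:deriv}
On any finite-dimensional space of interactions, $g_q(v)$ is $C^1$, and $|\partial_{U'}g_q(v)|\le4\eta\|U'\|$.
\end{lemma}
\begin{proof}
If $\Omega^q_\bullet(B)$ is empty, then $w^q(B)$ vanishes identically. Otherwise the logarithms of the numerator and denominator in~\eqref{eq:weight} each have derivative at most $2\|U'\||B|$ in absolute value. Since $x\chi'\le\chi$, we get $|\partial_{U'}\widehat w^q(B)|\le4\|U'\||B|\,\widehat w^q(B)$. Hence
\[
\frac{|\partial_{U'}\widehat w^q(X)|}{|\bar X|}\le4\|U'\|\,|\widehat w^q(X)|\sum_i\frac{|B_i|}{|\bar X|}\le4\|U'\|\,|X|\,|\widehat w^q(X)|.
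\]
Apply~\eqref{eq:kp} with $u(B)=e^{-b|\partial B|}$. It shows that the series for $g_q(v)$ and for its derivative converge uniformly, and it gives the stated bound.
\end{proof}

\subsection{The Induction}

In this subsection $U$ is fixed, and we make the following assumption.

\begin{assumption}\label{as:balance}
$U$ satisfies $P(\tau)$. There are a function $f\colon V\to\R$ and numbers $a_1,\dots,a_r\ge0$ such that, for all $m$ and all finite $W$,
\begin{equation}\label{eq:balance}
\bigl|f(W)-f_m(W)-a_m|W|\bigr|\le L|\partial W|.
\end{equation}
\end{assumption}

Call $m$ \emph{stable} if $a_m=0$. Taking $W=\{v\}$ in~\eqref{eq:balance} gives
\begin{equation}\label{eq:flower}
-\emin(v)\le f(v)+1+L\Delta.
\end{equation}

Fix an integer $k\ge1$. Fix also $t>0$ with $t\le\Delta^{-k}$, and with $t\le a_m/2$ for every unstable $m$. No lower bound on $\tau$ will depend on $k$ or $t$.

A vertex $v$ is \emph{shielded in $W$} if there are a stable $q$ and a set $W'$ such that $N_k(v)\subset W'\subset W$ and all vertices of $\out W'$ are $q$-correct. Let $M_W(\omega)$ be the number of vertices of $W$ that are not shielded in $W$. Suppose $W_i\subset W$ are disjoint, and each $\out W_i$ is correct with a single label. By Lemma~\ref{lem:cut}, the labels on $W_i\cup\out W_i$ are the same in $\omega$ and $\omega_{W_i}$. Therefore
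\begin{equation}\label{eq:subadd}
M_W(\omega)\le\Bigl|W\setminus\bigcup_iW_i\Bigr|+\sum_iM_{W_i}(\omega_{W_i}).
\end{equation}
Define
\[
Y^m(W)=\sum_{\omega\in\Omega^m(W)}e^{-U_W(\omega)+tM_W(\omega)}.
\]
For a solid $B$, let $Y^m_\bullet(B)$ be the same sum restricted to $\Omega^m_\bullet(B)$.

\begin{prop}\label{prop:induction}
Under Assumption~\ref{as:balance}, the following hold for all labels $m$, all full sets $W$, all solids $B$ and all $j\ge1$:
\begin{gather}
\sum_{\omega\in\Omega^m(W)}\exp\bigl(-U_W(\omega)+tM_{W^{(j+1)}}(\omega)-\tau\ell_j(\omega)\bigr)\le e^{f(W)-5b|\partial W|},\label{eq:I1}\\
w^m(B)\le e^{a_m|B|-3b|\partial B|},\label{eq:I2}\\
Y^m(W)\le e^{f(W)+(L+2)|\partial W|}.\label{eq:I3}
\end{gather}
\end{prop}
\begin{proof}
We use induction on the size of the set. The claims are trivial for the empty set. Let $W$ be full and non-empty, and assume~\eqref{eq:I3} for all smaller full sets and all labels. Steps 1 and 2 below then apply to $W$ and to every solid contained in $W$.

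\medskip\noindent\textbf{Step 1: proof of~\eqref{eq:I1}.}
Decompose each $\omega$ as in Lemma~\ref{lem:skeleton}. Since $K_i\subset W^{(j)}$, we have $K_i^\circ\subset W^{(j+1)}$. So~\eqref{eq:subadd} gives
\[
M_{W^{(j+1)}}(\omega)\le|E^+|+\sum_iM_{K_i^\circ}(\omega_i).
\]
Fix the solids $K_i$, their labels, and the spins on $E$, and sum freely over the $\omega_i$. By Lemma~\ref{lem:skeleton}, \eqref{eq:flower} and $t\le1$, the result is at most
\[
\exp\bigl(f(E^+)+(2+L\Delta)|E^+|-\tau|E|\bigr)\prod_iY^{m_i}(K_i^\circ).
\]
Each $K_i^\circ$ is full and smaller than $W$, so~\eqref{eq:I3} applies to it. We have $\sum_i|\partial K_i^\circ|\le\Delta^2|E|$ and $|E^+|\le(1+\Delta)|E|$. Since $L\Delta^2=b$, the last display is at most
\[
\exp\bigl(f(W)-(\tau-3b-4\Delta^2)|E|\bigr).
\]
There are at most $\Delta|E|$ solids $K_i$, so there are at most $(sr^\Delta)^{|E|}$ choices of labels and spins. Note that $3b\le\tau/4$. For large $\tau$, the total contribution of the family $\{K_i\}$ is therefore at most
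\[
e^{f(W)-\tau|E|/2}\,2^{-|E|}(3\kappa)^{-\Delta|E|}\le e^{f(W)-5b|\partial W|}\,2^{-|E|}\prod_i(3\kappa)^{-|\partial K_i|}.
\]
Here we used part 1 of Lemma~\ref{lem:skeleton} and $\tau/(2\Delta)=5b$. Summing over families with Lemma~\ref{lem:kraft} proves~\eqref{eq:I1}.

\medskip\noindent\textbf{Step 2: proof of~\eqref{eq:I2}.}
Let $B\subset W$ be a solid. For $\omega\in\Omega^m_\bullet(B)$ we have $\ell_1(\omega)=0$ by~\eqref{eq:rim}. Also $M_B\le M_{B^{(2)}}+\Delta^2|\partial B|$. Since $b\ge\Delta^2$, Step 1 with $j=1$ gives
\begin{equation}\label{eq:Ybullet}
Y^m_\bullet(B)\le e^{f(B)-4b|\partial B|}.
\end{equation}
Now $z^m(B)\le e^{e_m(B)}Y^m_\bullet(B)$. By~\eqref{eq:bulk},
\[
\Xi(B^\circ;w^m)\ge\Xi(B^\circ;\widehat w^m)\ge e^{g_m(B)-|\partial B|}.
\]
Proposition~\ref{prop:polymer} and~\eqref{eq:balance} now yield
\[
w^m(B)\le e^{f(B)-f_m(B)-(4b-1)|\partial B|}\le e^{a_m|B|-(4b-1-L)|\partial B|}.
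\]
This proves~\eqref{eq:I2}. In particular,
\begin{equation}\label{eq:untruncated}
\widehat w^m(B)=w^m(B)\qquad\text{whenever }a_m|B|\le1.
\end{equation}

\medskip\noindent\textbf{Step 3: proof of~\eqref{eq:I3} for stable $m$.}
By~\eqref{eq:untruncated}, no solid in $W$ is truncated. So $Z^m(W)\le e^{f_m(W)+\eta|\partial W|}$ by Proposition~\ref{prop:polymer} and~\eqref{eq:bulk}. For $\omega\in\Omega^m(W)$, the set $W$ itself shields every vertex of $W^{(k)}$. Hence $tM_W\le t\Delta^k|\partial W|\le|\partial W|$. Together with~\eqref{eq:balance}, this proves~\eqref{eq:I3}.

\medskip\noindent\textbf{Step 4: proof of~\eqref{eq:I3} for unstable $m$.}
Write $a=a_m>0$. Call a solid \emph{large} if $|B|>1/a$, and \emph{small} otherwise. Classify configurations by their family $\cL$ of large external contours, and put $J=W\setminus\bigcup\cL$. By~\eqref{eq:subadd}, $M_W(\omega)\le|J|+\sum_{B\in\cL}M_B(\omega_B)$.

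The other external contours are small and lie in $J$. Every solid inside a small solid is small. So for small $B'$, \eqref{eq:untruncated} gives $z^m(B')=\widehat w^m(B')\,\Xi((B')^\circ;\widehat w^m)$. By~\eqref{eq:external}, the sum over the small external contours is at most $\Xi(J;\widehat w^m)$. Thus
\[
Y^m(W)\le\sum_{\cL}e^{t|J|-e_m(J)}\,\Xi(J;\widehat w^m)\prod_{B\in\cL}Y^m_\bullet(B),
\]
where $\cL$ ranges over families of separated large solids in $W$.

By~\eqref{eq:bulk} and~\eqref{eq:balance},
\[
e^{-e_m(J)}\Xi(J;\widehat w^m)\le e^{f(J)-a|J|+(L+1)|\partial J|}.
\]
Also $|\partial J|\le|\partial W|+\sum_{B\in\cL}|\partial B|$. Using~\eqref{eq:Ybullet}, $t\le a/2$ and $4b-L-1\ge b+1$, we obtain
\begin{equation}\label{eq:large}
Y^m(W)\le e^{f(W)+(L+1)|\partial W|}\sum_{\cL}e^{-a|J|/2}\prod_{B\in\cL}e^{-(b+1)|\partial B|}.
\end{equation}

It remains to bound the last sum by $e^{|\partial W|}$. Let $u(B)=e^{-b|\partial B|}$ for large $B$, and $u(B)=0$ for small $B$. Put $\theta=g(\cdot\,;u)$. Lemma~\ref{lem:cluster} gives $|\theta(v)|\le\eta a\le a/2$. By~\eqref{eq:bulk} and~\eqref{eq:external},
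\[
e^{\theta(W)+|\partial W|}\ge\Xi(W;u)\ge\sum_{\cL}\prod_{B\in\cL}e^{\theta(B)-(b+1)|\partial B|}.
\]
Divide by $e^{\theta(W)}$ and use $\theta(J)\le a|J|/2$. This bounds the sum in~\eqref{eq:large} by $e^{|\partial W|}$, and completes the induction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Phase Coexistence}

\begin{prop}\label{prop:phase}
Under Assumption~\ref{as:balance}, phase $q$ exists for every stable $q$. Moreover $\mu^q_W\to\mu^q$ as $W\uparrow V$ through full sets.
\end{prop}
\begin{proof}
By~\eqref{eq:I2}, Lemma~\ref{lem:cluster} applies to the true weights $w^q$. We abbreviate $\Xi(W)=\Xi(W;w^q)$. For a set $A$, write $N_1(A)=A\cup\out A$.

\medskip\noindent\textbf{Convergence.}
By Proposition~\ref{prop:polymer} and~\eqref{eq:external}, for a solid $B\subset W$,
\begin{equation}\label{eq:prob}
\mu^q_W(B\text{ is an external contour})=w^q(B)\,\frac{\Xi(B^\circ)\,\Xi(W\setminus N_1(B))}{\Xi(W)}\le w^q(B).
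\end{equation}
Let $F\subset W$ be finite, and let $\cE_F$ be the family of external contours meeting $F$. Let $\cL$ be a family of separated solids in $W$, each meeting $F$, and put $F'=F\cup N_1(\bigcup\cL)$. Then
\[
\mu^q_W(\cE_F=\cL)=\frac{\Xi(W\setminus F')}{\Xi(W)}\prod_{B\in\cL}z^q(B).
\]
The logarithm of the ratio is minus the sum of $w^q(X)$ over clusters in $W$ that meet $F'$. By~\eqref{eq:kp}, this converges as $W\uparrow V$. The laws of $\cE_F$ are tight, by~\eqref{eq:prob} and~\eqref{eq:kp}. Given $\cE_F$, the law of the spins on $F$ does not depend on $W$. Hence $\mu^q_W$ converges to a limit $\mu^q$, which is a Gibbs measure.

A vertex that is not $q$-correct lies in an external contour. By~\eqref{eq:prob} and~\eqref{eq:kp}, this has probability at most $\eta$. Next, the union of $F$ and the contours in $\cE_{N_1(F)}$ has a $q$-correct outer boundary. By tightness, this union lies in a fixed finite set with probability as close to one as we wish, uniformly in $W$. Passing to the limit gives $\mu^q(T_q)=1$.

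\medskip\noindent\textbf{Uniqueness.}
Let $\mu$ be a Gibbs measure with $\mu(T_q)=1$, and let $\Lambda$ be full. The subsets of $\Lambda$ with a $q$-correct outer boundary are closed under unions and under filling. So there is a largest one, $W_\Lambda(\omega)$, and it is full.

The event $\{W_\Lambda=W\}$ depends only on the labels outside $W$, hence only on the spins outside $W^{(R)}$. On this event, those spins agree with $\sigma^q$ within distance $R$ of $W$. By the DLR equations, the conditional law of the spins in $W^{(R)}$ is that given by $\mu^q_W$. Since $\mu(T_q)=1$, almost surely $W_\Lambda\uparrow V$ as $\Lambda\uparrow V$. For every local function $\phi$, bounded convergence gives
\[
\mu(\phi)=\lim_{\Lambda\uparrow V}\mathbb E_\mu\bigl[\mu^q_{W_\Lambda}(\phi)\bigr]=\mu^q(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonamenable}]
Assumption~\ref{as:kappa} holds by Lemma~\ref{lem:kappa}. Take $f=f_1$ and all $a_m=0$. The hypothesis says that $|e_1(v)-e_m(v)|\le\iota L/2$. For large $\tau$ we also have $2\eta\le\iota L/2$. Thus $|f_1(W)-f_m(W)|\le\iota L|W|\le L|\partial W|$, and Proposition~\ref{prop:phase} applies to every label.
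\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuning}]
Assumption~\ref{as:kappa} holds by Lemma~\ref{lem:kappa}. For $h\in\ell^\infty(V)^{r-1}$, let $U^h_v=U_v+\sum_ih_i(v)A^i_v$. Define
\[
(\Phi h)_i(v)=g_i(v)-g_r(v),
\]
where the right side is computed for $U^h$. Then $\|\Phi h\|_\infty\le2\eta$. Applying Lemma~\ref{lem:deriv} along line segments gives
\[
\|\Phi h-\Phi h'\|_\infty\le8r\eta\,\|h-h'\|_\infty.
\]
So $\Phi$ is a contraction and has a fixed point $h$, with $\|h\|_\infty\le2\eta$.

For $U^h$ we have $e_i(v)-e_r(v)=h_i(v)$, so the fixed point equation says that $f_1=\dots=f_r$. Since $\|U^h-U\|\le1$, the interaction $U^h$ satisfies $P(2\tau-2)$, and hence $P(\tau)$. Assumption~\ref{as:balance} therefore holds with $f=f_r$ and all $a_m=0$. Apply Proposition~\ref{prop:phase}.
\end{proof}

\subsection{Phase Diagram}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{as:kappa} holds by Lemma~\ref{lem:kappa}. For $U\in\cI$, each $g_q$ is $\Gamma$-invariant. With $\pi$ as in Lemma~\ref{lem:mean}, define
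\[
\psi_q=-e_q+\pi(g_q).
\]
Lemmas~\ref{lem:cluster} and~\ref{lem:deriv} show that $\psi_q$ is $C^1$ and satisfies~\eqref{eq:psi}.

Suppose $U$ satisfies $P(\tau)$. Let $f$ be the constant $\max_q\psi_q$, and put $a_m=f-\psi_m$. By Lemma~\ref{lem:mean}, Assumption~\ref{as:balance} holds once $C_\Gamma\eta\le L$. The stable labels are those in $Q$, so part 2 follows from Proposition~\ref{prop:phase}.

Fix $q\in Q$. Below, $C$ denotes constants that may depend on the model and on $\tau$, but not on $\Lambda$. Since $\widehat w^q=w^q$, for full $\Lambda$ we have
\begin{equation}\label{eq:stableZ}
\bigl|\log Z^q(\Lambda)-f|\Lambda|\bigr|\le C|\partial\Lambda|.
\end{equation}
Changing the boundary condition, or freeing the spins in $\Lambda\setminus\Lambda^{(R)}$, changes the logarithm of the partition function by at most $C|\partial\Lambda|$. This proves part 1.

For part 3, let $\mu$ be a Gibbs measure. Fix $k$, and a corresponding $t$, as in Section~\ref{sec:conv}. Let $\Lambda$ be full and put $M=M_{\Lambda^{(2R+1)}}$. This quantity depends only on the labels in $\Lambda^{(2R)}$, hence only on the spins in $\Lambda^{(R)}$.

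The conditional law of those spins, given the others, is proportional to $e^{-U_\Lambda}$. Replacing the other spins by $\sigma^q$ affects only the terms $U_v$ with $v\in\Lambda\setminus\Lambda^{(2R)}$. Therefore
\[
\mu(e^{tM})\le e^{C|\partial\Lambda|}\mu^q_\Lambda(e^{tM}).
\]
Now use~\eqref{eq:I1} with $j=2R$, the bound $\ell_{2R}\le\Delta^{2R}|\partial\Lambda|$, and~\eqref{eq:stableZ}. They give $\mu^q_\Lambda(e^{tM})\le e^{C|\partial\Lambda|}$. By Jensen's inequality, $\mu(M)\le C|\partial\Lambda|/t$.

Let $p_k(v)$ be the $\mu$-probability that $v$ is not shielded, at radius $k$, in any finite set. We have shown that
\[
\sum_{v\in\Lambda^{(2R+1)}}p_k(v)\le C|\partial\Lambda|/t.
\]
Filling a set does not decrease its size or increase its boundary. So amenability provides full sets with $|\partial\Lambda|/|\Lambda|\to0$, and along them $|\Lambda^{(2R+1)}|/|\Lambda|\to1$. Hence $\inf_vp_k(v)=0$ for every $k$.

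Now suppose $\mu$ is periodic. Then $p_k$ is constant on each of finitely many orbits, so it vanishes on one of them. It follows that some vertex $v$ has $p_k(v)=0$ for infinitely many $k$. Almost surely, one stable label then shields $v$ at arbitrarily large radii. Thus $\mu(\bigcup_{q\in Q}T_q)=1$.

Each $T_q$ is a tail event. Partition their union into tail events $T_q'\subset T_q$. If $\mu(T_q')>0$, then $\mu(\cdot\mid T'_q)$ is a Gibbs measure carried by $T_q$, so it equals $\mu^q$. This proves part 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rule}]
Choose $\epsilon$ with $4\epsilon\sum_{i\ge1}\|U^i\|\le\rho$. For $h$ in the cube, $\beta(U^0+\sum_ih_iU^i)$ satisfies $P(\beta\rho/2)$. Apply Theorem~\ref{thm:main} with $\tau=\beta\rho/2$.

By~\eqref{eq:psi}, the map $h\mapsto\beta^{-1}(\psi_m-\psi_r)_{m<r}$ is within $O(\eta)$ of a fixed invertible linear map, in the $C^1$ norm. For large $\beta$ it is therefore a $C^1$ diffeomorphism from the cube onto an open neighborhood of $0$. Let $\mathcal M_Q$ be the preimage of the set of $x\in\R^{r-1}$ for which $(x_1,\dots,x_{r-1},0)$ attains its maximum exactly on $Q$. That set is a non-empty relatively open cone of codimension $|Q|-1$. The description of the Gibbs measures is parts 2 and 3 of Theorem~\ref{thm:main}.
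\end{proof}

\subsection{The Hard-Core Model}

We remove the hard constraint by the standard device of summing out one class. Call an odd vertex \emph{free} if all its neighbors are vacant. Given the even spins $\omega_v\in\{0,1\}$, free vertices $u$ are occupied independently with probability $\lambda_u/(1+\lambda_u)$, and the other odd vertices are vacant. Taking the even marginal is therefore a bijection from hard-core Gibbs measures to Gibbs measures for
\[
H=-\sum_{v\text{ even}}\omega_v\log\lambda_v-\sum_{u\text{ odd}}1_{u\text{ free}}\log(1+\lambda_u).
\]
We regard this as a spin system on $G$ in which odd vertices have a one-point spin set. Take $R=2$, $\sigma^1\equiv1$ and $\sigma^2\equiv0$.

Suppose that $\log\lambda_v=\alpha\deg v$ for even $v$ and $\log(1+\lambda_u)=\alpha'\deg u$ for odd $u$, where $\alpha\in\R$ and $\alpha'>0$. Then $H$ is the sum over edges $\{v,u\}$ of $-\alpha\omega_v-\alpha'1_{u\text{ free}}$. Define $U$ by giving a fraction $\vartheta$ of each edge's energy to its even endpoint, and the rest to its odd endpoint.

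\begin{lemma}\label{lem:hc}
If $0<\vartheta\le\Delta/(\Delta+1)$, then $U$ satisfies $P\bigl(\max\{\alpha,\alpha'\}/(\Delta+1)^2\bigr)$.
\end{lemma}
\begin{proof}
Put $\bar\alpha=\max\{\alpha,\alpha'\}>0$. An edge has energy $-\alpha$, $-\alpha'$ or $0$, so $U_v\ge\emin(v)$ for every $v$. Call an odd vertex \emph{mixed} if it has both an occupied and a vacant neighbor. A mixed vertex $u$ is incorrect and lies on an edge of energy $0$. So $U_u-\emin(u)\ge(1-\vartheta)\bar\alpha\ge\bar\alpha/(\Delta+1)$.

An incorrect odd vertex is mixed, and an incorrect even vertex has a mixed neighbor. Hence at least $|D(\omega)|/(\Delta+1)$ vertices are mixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc-any}]
Assume 1. Take $\alpha=\alpha'=\log\lambda$ and $\vartheta=1/2$, so that $e_1(v)=e_2(v)$ for all $v$. By Lemma~\ref{lem:hc}, $P(2\tau)$ holds with $\tau=\log\lambda/(2(\Delta+1)^2)$. Thus $\eta=\lambda^{-c}$ for some $0<c<1$.

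For each $v$, choose an even vertex $x(v)\in N_1(v)$, and let $A^1_v=\omega_{x(v)}$. The fields supplied by Theorem~\ref{thm:tuning} multiply each even activity by $1+O(\eta)$. The odd activities are $\lambda^{\deg u}-1$. In the two resulting phases, the occupation probabilities of every vertex differ by $1-O(\eta)$. This proves 2 and the last assertion.

Assume 2, and let $p=\sup_v\lambda_v/(1+\lambda_v)<1$. The conditional law of one spin varies by at most $p$ in total variation. By the disagreement percolation theorem of van den Berg and Maes~\cite{vdBM}, $|\mu(v\in I)-\mu'(v\in I)|$ is at most the probability that $v$ is joined to infinity in site percolation with parameter $p$. This is at most the same probability for bond percolation with parameter $p$~\cite[Section~1.6]{Grimmett}. Hence $p_c^*\le p<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc-diagram}]
Let $\Gamma$ be the group of automorphisms preserving the two classes. Put
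\[
\alpha=\frac{\log\lambda_\even}{\Delta_\even},\qquad\alpha'=\frac{\log(1+\lambda_\odd)}{\Delta_\odd},\qquad\vartheta=\frac{\Delta_\odd}{\Delta_\even+\Delta_\odd}.
\]
Let $c_0=\vartheta\Delta_\even=(1-\vartheta)\Delta_\odd$, so that $c_0\ge1/2$. Then $U\in\cI$, with $e_1=-c_0\alpha$ and $e_2=-c_0\alpha'$. The interaction is linear in $(\alpha,\alpha')$, and both partial derivatives have norm at most $c_0$.

Fix a large $\tau$, and regard $F=(\psi_1-\psi_2)/c_0$ as a function of $(\alpha,\alpha')\in\R^2$. By~\eqref{eq:psi},
\[
|F-(\alpha-\alpha')|\le4\eta,\qquad|\partial_\alpha F-1|\le8\eta,\qquad|\partial_{\alpha'}F+1|\le8\eta.
\]
So the zero set of $F$ is the graph of a strictly increasing $C^1$ function $\alpha'=\zeta(\alpha)$, with $|\zeta(\alpha)-\alpha|\le4\eta$. In terms of activities, the part of this graph with $\alpha'>0$ defines $\lambda_c$.

By Lemma~\ref{lem:hc}, $P(\tau)$ holds when $\max\{\lambda_\even,\lambda_\odd\}\ge\lambda_\star$, for a suitable $\lambda_\star$. In that region Theorem~\ref{thm:main} gives two periodic phases on the graph of $\lambda_c$, and a single periodic Gibbs measure off it. The hard-core model on a bipartite graph has a maximal and a minimal Gibbs measure, and the Gibbs measure is unique when these coincide~\cite{vdBS}. Both are $\Gamma$-invariant, so this proves part 1.

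We may repeat the argument with any larger $\tau$. For large $\alpha$ the resulting curve describes the same coexistence set. Hence $\zeta(\alpha)-\alpha\to0$, which is the stated asymptotic formula for $\lambda_c$.

Finally, suppose an automorphism exchanges the classes. Then the coexistence set is symmetric under $(x,y)\mapsto(y,x)$. The graph of a strictly increasing function cannot contain both $(x,y)$ and $(y,x)$ unless $x=y$. Thus in our region the graph of $\lambda_c$ lies on the diagonal. Taking $\lambda_\star$ large enough that $\lambda_c$ is defined on $[\lambda_\star,\infty)$, we get $\lambda_c(x)=x$ there. This proves part 2.
\end{proof}

\end{document}
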